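\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathcal I}
\newcommand{\cP}{\mathcal P}
\newcommand{\p}{\partial}
\newcommand{\ud}{\,\mathrm d}
\DeclareMathOperator{\Imm}{Imm}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\inj}{inj}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem*{openquestion*}{Open Question}

\title[Completeness on the space of hypersurfaces]
{Completeness of Constant Coefficient Sobolev Metrics on Hypersurfaces of Arbitrary Dimension}
\author{Claude}
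\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Mumford's completeness conjecture for Euclidean hypersurfaces of every dimension. If $M$ is a closed manifold of dimension $m\geq2$, then every Sobolev metric with constant coefficients of order $n\geq n_0(m)$ is geodesically complete on $\Imm(M,\R^{m+1})$. The bound $n_0(m)$ is explicit and no curvature weights are needed. The metric completion is the space of immersions of class $H^n$, each component of which contains a minimizing geodesic between any two of its points. The corresponding shape space is a complete length space.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to carry the completeness theory of Sobolev metrics from closed curves to closed hypersurfaces of arbitrary dimension. Let $M$ be a closed, connected manifold of dimension $m$. An immersion $f$ of $M$ into Euclidean space induces a metric $g$ on $M$, with covariant derivative $\nabla$ and volume density $\vol$. The reparametrization invariant $L^2$-metric on the space of immersions has degenerate geodesic distance \cite{MM2005}, and one is led to add derivatives \cite{BHM2011,BHM2020}. A \emph{Sobolev metric of order $n$ with constant coefficients} is a metric
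\begin{equation}\label{eq:metric}
G_f(h_1,h_2)=\int_M a_0\langle h_1,h_2\rangle+a_1\langle\nabla h_1,\nabla h_2\rangle+\dots+a_n\langle\nabla^nh_1,\nabla^nh_2\rangle\vol\,,
\end{equation}
where $a_0,a_n>0$, $a_j\geq0$, and $\nabla^jh$ is the full $j$-th covariant derivative. Since the Hopf--Rinow theorem fails in infinite dimensions, there are three separate questions to ask about such a metric.
\begin{enumerate}
\item[(A)] Do Cauchy sequences for the geodesic distance converge?
\item[(B)] Do geodesics exist for all time?
\item[(C)] Is the distance between two immersions realized by a geodesic?
\end{enumerate}

Around 2013 Mumford conjectured that (B) holds on spaces of immersions once the order of the metric is high enough; see \cite[Sect.~1]{BMW} for the history. For plane curves and $n\geq2$ this was proved by Bruveris, Michor and Mumford \cite{BMM2014}. Bruveris \cite{Bruveris2015} answered all three questions for curves in $\R^d$, by showing that $G$ is equivalent to a fixed Sobolev norm uniformly on every metric ball; for (C) see also \cite{NPV}. His method has been extended to manifold-valued curves \cite{BMM2023} and to fractional orders \cite{BHeM}.

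The closest earlier work is that of Bauer, Maor and Wirth \cite{BMW}. They answer (A)--(C) for surfaces in $\R^d$ and orders $n\geq3$, for a metric in which the first and second derivatives are weighted by the fourth power of the mean curvature. The weights make the Michael--Simon inequality applicable. They conjecture that suitable weights exist in all dimensions, and they leave open whether the unweighted metrics \eqref{eq:metric} are complete.

The obstacle is the constant in the Sobolev inequality
\begin{equation}\label{eq:goal}
\|\nabla h\|_{L^\infty}\leq C\sqrt{G_f(h,h)}\,.
\end{equation}
For a curve it depends only on the length. For $m\geq2$ it becomes large when $(M,g)$ has thin parts. Thin parts carry little volume and are cheap to deform, so one has to exclude that they can be made ever thinner along a path of finite length.

\subsection{Contributions}

We show that this does not happen in codimension one. For $m\geq2$ set
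\begin{equation}\label{eq:n0}
p=\Big\lceil\frac{m-2}8\Big\rceil\,,\quad
q=\Big\lceil\frac{\log(m/2)}{\log(1+4/m)}\Big\rceil\,,\quad
k=\Big\lfloor\frac m2\Big\rfloor+1\,,\quad
n_0(m)=4p+2q+k+6\,,
\end{equation}
so that $n_0(m)\leq m+12+\frac{m+2}2\log\frac m2$. Our main result is that \emph{for every $m\geq2$ and $n\geq n_0(m)$, the metric \eqref{eq:metric} has properties {\rm(A)}, {\rm(B)} and {\rm(C)} on the space $\I^n(M,\R^{m+1})$ of Sobolev immersions, and property {\rm(B)} on the space $\Imm(M,\R^{m+1})$ of smooth immersions.}

The proof rests on two geometric quantities: the maximum $\Lambda$ of the \emph{second} largest principal curvature, and the length $\ell$ of the shortest loop that cannot be contracted within the preimage of a small Euclidean ball. In Sect.~\ref{sec:inequality} we show that they control an interpolation inequality on $(M,g)$, with no assumption on the largest principal curvature or on the mean curvature. The tools are Morse theory and Gromov's filling radius inequality.

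In Sect.~\ref{sec:estimates} we show that $\Lambda$ and $\ell$ are hard to change. Their variations are bounded by high derivatives of the velocity multiplied by high powers of the small scales $\Lambda^{-1}$ and $\ell$. For $\Lambda$ this comes from a consequence of the Gauss and Codazzi equations, Lem.~\ref{lem:hessian}. The gain is enough to close a linear Gronwall inequality in every dimension. We obtain \eqref{eq:goal} on metric balls and then, in Prop.~\ref{prop:uniform}, the uniform equivalence of $G$ with a fixed $H^n$-norm.

From there on we follow the plan of \cite{Bruveris2015}, which was put in abstract form in \cite{BMW}. Properties (A) and (B) are proved in Sect.~\ref{sec:complete}, property (C) in Sect.~\ref{sec:minimizers}, and Sect.~\ref{sec:shape} treats unparametrized hypersurfaces. We make no claim about higher codimension, nor that $n_0(m)$ is optimal.

\section{Background Material and Notation}

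\subsection{The Space of Hypersurfaces}

Throughout, $M$ is closed and connected, $m\geq2$, and $G$ is a metric \eqref{eq:metric} of integer order $n\geq n_0(m)$. We write $\Imm=\Imm(M,\R^{m+1})$ and, for integers $l>m/2+1$,
\[
\I^l=\{f\in H^l(M,\R^{m+1})\,:\,df\text{ is everywhere injective}\}\,,
\]
an open subset of $H^l$. The $H^l$-norms are taken with respect to a fixed smooth metric $\bar g$ on $M$, whose covariant derivative is $\p$. Pointwise norms and $L^r$-norms refer to the induced metric $g$, unless stated otherwise.

Let $f\in\Imm$ and let $\nu$ be one of the two unit normals at $x$. We regard $A=\langle\nabla^2f,\nu\rangle$ both as a bilinear form and as an endomorphism, with eigenvalues $\lambda_1(x,\nu)\geq\dots\geq\lambda_m(x,\nu)$. The Codazzi equation says that $\nabla A$ is totally symmetric, and the Gauss equation reads
\begin{equation}\label{eq:gauss}
R(X,Y)Z=A(Y,Z)AX-A(X,Z)AY\,.
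\end{equation}
Taking the maximum over all points and both normals, we define
\[
\Lambda(f)=\max\Big\{1,\ \max_{x,\nu}\lambda_2(x,\nu)\Big\}\,.
\]

\subsection{Sobolev Metrics}\label{ss:metrics}

We denote by $\cP_w$ any finite sum of contractions
\[
\Phi(\p f)*\p^{1+i_1}f*\dots*\p^{1+i_r}f\,,\qquad r\geq0,\quad i_1,\dots,i_r\geq1,\quad i_1+\dots+i_r\leq w\,,
\]
with $\Phi$ smooth on the bundle of injective linear maps $TM\to\R^{m+1}$. The difference $\nabla-\p$ is of type $\cP_1$, and induction gives
\begin{align}
\nabla^{j+1}h&=\p^{j+1}h+\sum_{i=1}^j\cP_{j+1-i}*\p^ih\,,\label{eq:nabla}\\
\p^{j+1}h&=\nabla^{j+1}h+\sum_{i=1}^j\cP_{j+1-i}*\nabla^ih\,.\label{eq:partial}
\end{align}
For an integer $s>m/2$, composition with $\Phi$ is smooth on $H^s$, and multiplication $H^{s-a}\times H^{s-b}\to H^{s-a-b}$ is bounded for integers $a,b\geq0$ with $a+b\leq s+1$; see \cite{IKT,BH}. Taking $s=n-1$ in \eqref{eq:nabla}, we see that $f\mapsto\nabla^j$ is smooth from $\I^n$ to $L(H^n,H^{n-j})$ for $j\leq n$. Hence $G$ is smooth on $\I^n$. Taking $s=n-2$ we see that
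\begin{equation}\label{eq:weakcont}
\I^{n-1}\to L(H^{n-1},H^{-1})\,,\quad f\mapsto\nabla^j\qquad\text{is continuous for }j\leq n\,.
\end{equation}

We write $\|h\|_f=\sqrt{G_f(h,h)}$. The length of a path $f:[0,1]\to\I^n$ is $L(f)=\int_0^1\|\dot f\|_f\ud t$. The geodesic distance $\dist$ is the infimum of the lengths of piecewise smooth paths; it is infinite between different components. Metric balls are open balls of finite radius for $\dist$.

Two facts follow from the continuity of $G$. First, using straight segments, $H^n$-convergence in $\I^n$ implies convergence for $\dist$; so metric balls are open in $H^n$. Second, a path with endpoints in $\Imm$ can be approximated in $H^1([0,1],H^n)$ by paths with the same endpoints that are smooth on $[0,1]\times M$, and the lengths converge.

\subsection{Interpolation Inequalities}

The point of the next lemma is that its constants do not depend on $g$.

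\begin{lemma}\label{lem:interpolation}
Let $W$ be a smooth tensor field on $(M,g)$, $l\geq1$ and $0\leq j\leq l$. With $C=C(m,l)$ we have
\begin{align}
\|\nabla^jW\|_{L^2}&\leq C\|W\|_{L^2}^{1-j/l}\|\nabla^lW\|_{L^2}^{j/l}\,,\label{eq:int1}\\
\|\nabla^jW\|_{L^{2l/j}}&\leq C\|W\|_{L^\infty}^{1-j/l}\|\nabla^lW\|_{L^2}^{j/l}\,,\label{eq:int2}\\
\|\nabla W\|_{L^\infty}^2&\leq4m\|W\|_{L^\infty}\|\nabla^2W\|_{L^\infty}\,.\label{eq:int3}
\end{align}
\end{lemma}

The first two inequalities are due to Hamilton \cite[Sect.~12]{Hamilton}. The third is Landau's inequality, which follows from Taylor's formula in a parallel frame along geodesics. By \eqref{eq:int1}, $\|h\|_f$ controls $\|\nabla^jh\|_{L^2}$ for all $j\leq n$, uniformly in $f$.

\subsection{Gronwall Inequalities}

We will use the following principle from \cite[Lem.~3.2]{Bruveris2015}.

\begin{lemma}\label{lem:gronwall}
Let $\Psi$ be a $C^1$-map from $\I^n$ to a normed space. If on each metric ball there is a constant $C$ with $|D\Psi(f)h|\leq C(1+|\Psi(f)|)\|h\|_f$, then $\Psi$ is bounded and Lipschitz continuous for $\dist$ on each metric ball.
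\end{lemma}

For a continuous function $y$ we put $D^-y(t)=\limsup_{\tau\downarrow0}\tau^{-1}(y(t)-y(t-\tau))$. Recall that if $\beta$ is continuous and $D^-y\leq\beta$ on $(0,T]$, then $y(T)\leq y(0)+\int_0^T\beta\ud t$.

\subsection{Notation}

We write $a\lesssim b$ for $a\leq Cb$ and say in each section what $C$ may depend on. A loop is a Lipschitz map $\gamma:\R/\Z\to M$, and $\len(\gamma)$ is its length. The injectivity radius of $g$ is $\inj(g)$. For a map $F:M\to\R^d$ we set
\[
U_F(y,s)=\{x\in M\,:\,|F(x)-y|<s\}\,.
\]

\section{An Interpolation Inequality on Hypersurfaces}\label{sec:inequality}

In this section all objects are smooth and all constants depend only on $m$. The main result is Prop.~\ref{prop:inequality}. To prove it we need to add one coordinate to the immersion, and so we work with the following class of maps.

\begin{definition}
Let $g$ be a metric on $M$ and $r>0$. A map $F:M\to\R^d$ is \emph{$r$-admissible} if it is $2$-Lipschitz and if, for all $y\in\R^d$ and $x\in M$ with $|F(x)-y|\leq r$, the Hessian of $|F-y|^2$ is positive definite on some hyperplane of $T_xM$.
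\end{definition}

\begin{lemma}\label{lem:admissible}
Let $f\in\Imm$ with $r\Lambda(f)\leq\frac12$, and let $\psi:M\to\R$ satisfy $|\nabla\psi|\leq1$ and $r|\nabla^2\psi|\leq\frac14$. Then $f$ and $F=(f,\psi)$ are $r$-admissible for the metric $g$ induced by $f$.
\end{lemma}

\begin{proof}
The Lipschitz bound is clear. For $y=(y',y'')$ we have
\[
\tfrac12\nabla^2|F-y|^2=g+\langle f-y',\nu\rangle A+d\psi\otimes d\psi+(\psi-y'')\nabla^2\psi\,.
\]
At a point with $|F-y|\leq r$ choose $\nu$ such that $\langle f-y',\nu\rangle\leq0$. On the hyperplane orthogonal to an eigenvector for $\lambda_1$ we have $A\leq\Lambda g$, and there the right hand side is at least $(1-\frac12-\frac14)g$. The case $\psi=0$ gives the statement for $f$.
\end{proof}

Bounding the Morse index of distance functions in order to restrict the topology is a classical idea; see \cite[Sects.~6, 7]{Milnor}. Here it gives the following.

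\begin{lemma}\label{lem:morse}
Let $F$ be $r$-admissible, $y\in\R^d$ and $s\leq r$.
\begin{enumerate}
\item For $j\geq2$ the groups $\pi_j$ and $H_j(\,\cdot\,;\Z_2)$ of every component of $U_F(y,s)$ vanish.
\item A loop in $U_F(y,s)$ that is contractible in $U_F(y,r)$ is contractible in $U_F(y,s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\varphi$ be a Morse function that is $C^2$-close to $|F-y|^2$. Its critical points in $U_F(y,r)$ have index $0$ or $1$. Given a compact subset of $U_F(y,s)$, we can choose $\varphi$ and a regular value $a$ such that the subset lies in $\{\varphi\leq a\}\subset U_F(y,s)$. This sublevel set has the homotopy type of a graph, which proves (1).

For (2) choose $\varphi$ and regular values $a\leq b$ such that the loop lies in $\{\varphi\leq a\}\subset U_F(y,s)$ and its contraction lies in $\{\varphi\leq b\}\subset U_F(y,r)$. Up to homotopy the second set arises from the first by attaching cells of dimension $0$ and $1$, and this is injective on fundamental groups.
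\end{proof}

\subsection{Essential Loops}

Let $F$ be $r$-admissible. A loop $\gamma$ with $\len(\gamma)<r/4$ lies in $U_F(F(\gamma(0)),r/4)$. We call such a loop \emph{trivial} if it is contractible in $U_F(F(\gamma(0)),r)$, and \emph{essential} otherwise. Both properties are stable under perturbation.

\begin{lemma}\label{lem:stable}
Let $F,F':M\to\R^d$ be $r$-admissible for $g,g'$, with $|F-F'|\leq r/8$. Let $\gamma,\gamma'$ be loops of length less than $r/4$ for $g,g'$ respectively, whose uniform distance for $g$ is less than $\min\{r/16,\inj(g)\}$. If $\gamma$ is trivial for $F$, then $\gamma'$ is trivial for $F'$.
\end{lemma}

\begin{proof}
Put $y=F(\gamma(0))$ and $y'=F'(\gamma'(0))$, so that $|y-y'|\leq r/4$. By Lem.~\ref{lem:morse} the loop $\gamma$ contracts in $U_F(y,r/4)$. The geodesic homotopy from $\gamma$ to $\gamma'$ stays in $U_F(y,3r/8)$, and this set is contained in $U_{F'}(y',r)$.
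\end{proof}

For $f\in\Imm$ and $r\Lambda(f)\leq\frac12$ we define
\[
\ell_r(f)=\min\Big\{\frac r4,\ \inf\{\len(\gamma)\,:\,\gamma\text{ is essential for }f\}\Big\}\,.
\]

\begin{lemma}\label{lem:geodesic}
We have $\ell_r(f)\geq\min\{r/4,\inj(g)\}$. If $\ell_r(f)<r/4$, then $\ell_r(f)$ is the length of an essential closed geodesic.
\end{lemma}

\begin{proof}
A loop shorter than $r/4$ and $\inj(g)$ contracts along the geodesics issuing from $\gamma(0)$, and is therefore trivial. By Lem.~\ref{lem:stable}, used in both directions, the essential loops are open and closed for uniform convergence among the loops shorter than $r/4$. By the Arzel\`a--Ascoli theorem there is a shortest one. It minimizes length among all nearby loops, so it is a closed geodesic.
\end{proof}

\subsection{Volume Bounds}

We use Gromov's filling radius inequality \cite[Sect.~1.2]{Gromov} in the following form. Let $V$ be a closed, connected Riemannian manifold of dimension $j\geq1$, embedded isometrically in $L^\infty(V)$ by its distance functions. Then the fundamental class of $V$ modulo $2$ vanishes in the $w$-neighborhood of $V$ whenever $w>C_j\Vol(V)^{1/j}$. The way in which a volume bound is derived from this is due to Gromov and to Greene and Petersen \cite{GP}. We apply it to preimages of Euclidean balls in place of intrinsic balls.

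\begin{lemma}\label{lem:volume}
Let $F$ be $r$-admissible and assume that all loops shorter than $r/4$ are trivial. Then $\Vol\big(U_F(F(x),r)\big)\geq c_mr^m$ for all $x\in M$, with $c_m>0$.
\end{lemma}

\begin{proof}
Put $y=F(x)$, $U=U_F(y,r)$ and $w=r/(100\cdot6^m)$. Homology is taken modulo $2$. By Sard's theorem and the coarea formula there is a regular level $Z=\{|F-y|=s\}$, with $r/3<s<2r/3$, whose $(m-1)$-volume is at most $7\Vol(U)/r$. Assume that $\Vol(U)<c_mr^m$, with $c_m$ so small that Gromov's inequality applies with this $w$ to each component $V$ of $Z$. We claim that $V$ is null-homologous in $U\setminus\{x\}$.

There is a finite simplicial complex $K$ of dimension $m$, containing a smooth triangulation of $V$, such that $[V]=0$ in $H_{m-1}(K)$ and the embedding of $V$ extends to a map from $K$ to its $w$-neighborhood in $L^\infty(V)$. Subdivide until the image of each simplex has diameter less than $w$ and each edge in $V$ has length less than $w$. We extend the inclusion $V\to M$ to a map $\sigma:K\to M$, skeleton by skeleton.

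Send each vertex outside $V$ to a point of $V$ within distance $w$ of its image. Send each edge outside $V$ to a path in $V$ of length less than $3w$. The boundary of a $2$-simplex becomes a loop $\gamma$ of length less than $9w$. It is trivial, and by Lem.~\ref{lem:morse}(2) it can be filled in $U_F(F(\gamma(0)),10w)$. Thus $F\circ\sigma$ maps $2$-simplices to sets of diameter at most $d_2=20w$. If the same holds for $j$-simplices with the bound $d_j$, then the boundary of a $(j+1)$-simplex is mapped into a set $U_F(z,3d_j)$, where it can be filled by Lem.~\ref{lem:morse}(1). So we can take $d_{j+1}=6d_j$. Since $d_m<r/3$ and all vertices are mapped to $Z$, the image of $\sigma$ lies in $U\setminus\{x\}$. This proves the claim.

The compact manifold $\{|F-y|\leq s\}$ represents the generator of $H_m(U,U\setminus\{x\})=\Z_2$. Its boundary $Z$, which may be empty, vanishes in $H_{m-1}(U\setminus\{x\})$. By exactness $H_m(U)\neq0$, contradicting Lem.~\ref{lem:morse}(1).
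\end{proof}

The sets $U_f(y,r)$ can have large intrinsic diameter, so a tensor field need not be nearly constant on them. We remedy this by using the squared norm of the tensor field as an additional coordinate.

\begin{proposition}\label{prop:inequality}
Let $f\in\Imm$, $r\Lambda(f)\leq\frac12$ and $\theta=\frac m{m+4}$. Then every smooth tensor field $W$ satisfies
\[
\|W\|_{L^\infty}\lesssim\ell_r(f)^{-m/2}\|W\|_{L^2}+\|W\|_{L^2}^{1-\theta}\|\nabla^2W\|_{L^\infty}^{\theta}\,.
\]
\end{proposition}

\begin{proof}
Let $a=\|W\|_{L^\infty}=|W(x)|>0$ and $b=\|\nabla^2W\|_{L^\infty}$. Put
\[
\rho=\min\big\{\ell_r(f),\,c\sqrt{a/b}\big\}\,,\qquad\psi=2\rho\,|W|^2/a^2\,,
\]
with $\rho=\ell_r(f)$ if $b=0$. By \eqref{eq:int3} we have $|\nabla\psi|\lesssim\rho\sqrt{b/a}$ and $\rho|\nabla^2\psi|\lesssim\rho^2b/a$. If $c=c(m)$ is small, Lem.~\ref{lem:admissible} shows that $F_s=(f,s\psi)$ is $\rho$-admissible for all $s\in[0,1]$.

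Let $\gamma$ be a loop shorter than $\rho/4$. As $\rho\leq\ell_r(f)$, it contracts in $U_f(f(\gamma(0)),r)$, and hence, by Lem.~\ref{lem:morse}(2), in $U_f(f(\gamma(0)),\rho)$. So it is trivial for $F_0$ with respect to the radius $\rho$. Increasing $s$ in small steps and using Lem.~\ref{lem:stable}, we find that it is trivial for $F_1$.

By Lem.~\ref{lem:volume} the set $U_{F_1}(F_1(x),\rho)$ has volume at least $c_m\rho^m$. On this set $\psi>\psi(x)-\rho=\rho$, that is, $|W|^2>a^2/2$. Therefore $a^2\rho^m\lesssim\|W\|_{L^2}^2$. The two possible values of $\rho$ give the two terms in the statement.
\end{proof}

\section{Estimates for the Geodesic Distance}\label{sec:estimates}

We now show that $\Lambda$ and $\ell_r$ cannot degenerate along a path of finite length, and deduce the uniform equivalence of norms, Prop.~\ref{prop:uniform}. We start with two pointwise facts about a smooth hypersurface. They concern the endomorphism
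\[
Q=|A|^2A^2-A^4\,,
\]
which does not depend on the choice of the normal. The first says that multiplication by $Q$ is a differential operator with parallel coefficients.

\begin{lemma}\label{lem:Q}
For $f\in\Imm$, $u\in C^\infty(M)$ and $i,j\geq0$ we have pointwise
\[
|\nabla^i(Q^j\nabla u)|\leq C(m,i,j)\,|\nabla^{4j+i+1}u|\,.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a vector field and $\Omega(X,Y)=\nabla^2_{X,Y}\xi-\nabla^2_{Y,X}\xi=R(X,Y)\xi$. With an orthonormal basis $(e_a)$ define
\[
\mathcal D\xi=\sum_{a,b}\big(\nabla^2_{e_a,e_b}\Omega-\nabla^2_{e_b,e_a}\Omega\big)(e_a,e_b)\,.
\]
This is a linear combination of contractions of $\nabla^4\xi$ with constant coefficients. By the Ricci identity,
\[
\mathcal D\xi=\sum_{a\neq b}\Big(R(e_a,e_b)^2\xi-\Omega\big(R(e_a,e_b)e_a,e_b\big)-\Omega\big(e_a,R(e_a,e_b)e_b\big)\Big)\,.
\]
Choose the basis such that $Ae_a=\lambda_ae_a$. By \eqref{eq:gauss}, $R(e_a,e_b)$ maps $e_a$ to $-\lambda_a\lambda_be_b$ and $e_b$ to $\lambda_a\lambda_be_a$, and annihilates the other basis vectors. The last two terms vanish, because $\Omega$ is skew. The first one gives
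\[
\mathcal D\xi=-2\sum_a\lambda_a^2\big(|A|^2-\lambda_a^2\big)\langle\xi,e_a\rangle e_a=-2Q\xi\,.
\]
Since $\xi$ was arbitrary, $Q^j\nabla u=(-\frac12\mathcal D)^j\nabla u$, and the lemma follows.
\end{proof}

Lemma~\ref{lem:Q} forces the gradient of a function with bounded derivatives to be very small in strongly curved directions. Its Hessian need not be small there, as the function $|f|^2$ on a cone with vertex $0$ shows. The second fact is that, up to a very small error, the Hessian is a derivative of $A$.

\begin{lemma}\label{lem:hessian}
Let $f\in\Imm$ and $\lambda=\lambda_2(x,\nu)\geq1$, and let $E\subset T_xM$ be the eigenspace of $A$ for $\lambda$. For each $u\in C^\infty(M)$ there is a vector $Y\in T_xM$ such that, for all unit vectors $v,w\in E$,
\begin{align}
|du(v)|&\leq C\lambda^{-4p-4}|\nabla^{4p+5}u|\,,\label{eq:grad}\\
\big|\nabla^2u(v,w)+(\nabla_YA)(v,w)\big|&\leq C\lambda^{-4p}\big(|\nabla^{4p+2}u|+|\nabla^{4p+6}u|\big)\,.\label{eq:hess}
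\end{align}
Here $p$ is given by \eqref{eq:n0} and $C$ depends only on $m$.
\end{lemma}

\begin{proof}
On $E$ the endomorphism $Q(x)$ is multiplication by the number
\[
\mu=\lambda^2\big(|A(x)|^2-\lambda^2\big)\geq\lambda^2\lambda_1^2\geq\lambda^4\,.
\]
With $\xi=\nabla u$ we have $du(v)=\mu^{-p-1}\langle Q^{p+1}\xi,v\rangle$, so \eqref{eq:grad} follows from Lem.~\ref{lem:Q}.

The polynomial
\[
\chi(z)=(p+1)(z/\mu)^p-p\,(z/\mu)^{p+1}
\]
satisfies $\chi(\mu)=1$ and $\chi'(\mu)=0$. At the point $x$ we therefore have
\[
\big\langle\nabla_v(\chi(Q)\xi),w\big\rangle=\nabla^2u(v,w)+\big\langle(\nabla_v\chi(Q))\xi,w\big\rangle\,.
\]
Write $\chi(\sigma z^2-z^4)=\sum_jc_j(\sigma)z^j$, so that $\chi(Q)=\sum_jc_j(|A|^2)A^j$. Since $Aw=\lambda w$, the last term equals
\[
v(|A|^2)\sum_jc_j'(|A|^2)\lambda^j\,\langle\xi,w\rangle+(\nabla_vA)(Y,w)\,,
\qquad Y=\sum_jc_j(|A|^2)\sum_{a+b=j-1}\lambda^aA^b\xi\,.
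\]
Now $\sum_jc_j'(|A|^2)\lambda^j=\lambda^2\chi'(\mu)=0$. The vector $Y$ does not depend on $v$ or $w$, and by the Codazzi equation $(\nabla_vA)(Y,w)=(\nabla_YA)(v,w)$. Hence
\[
\nabla^2u(v,w)+(\nabla_YA)(v,w)=\big\langle\nabla_v(\chi(Q)\nabla u),w\big\rangle\,,
\]
and \eqref{eq:hess} follows from Lem.~\ref{lem:Q}.
\end{proof}

No bound on $Y$ is asserted, and none will be needed.

\subsection{Estimates Along a Path}

Fix $f_0\in\Imm$ and let $f(t)$, $t\in[0,1]$, be a path of immersions with $f(0)=f_0$ that is smooth on $[0,1]\times M$. Let $g_t$ be the induced metric and
\[
S(t)=1+\int_0^t\sum_{j=1}^{4p+6}\|\nabla^j\dot f\|_{L^\infty}\ud\tau\,,\qquad\alpha=4p+1\geq\frac m2\,.
\]
Up to and including Prop.~\ref{prop:path}, constants depend on $f_0$ and $G$, but not on the path. We recall the variational formulas
\begin{equation}\label{eq:variation}
\p_tg(v,w)=\langle d\dot f(v),df(w)\rangle+\langle df(v),d\dot f(w)\rangle\,,\qquad\p_tA=\langle\nabla^2\dot f,\nu\rangle\,,
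\end{equation}
in which $A$ is regarded as a bilinear form.

\begin{lemma}\label{lem:Lambda}
For all $t\in[0,1]$ we have $\Lambda(f(t))^\alpha\lesssim S(t)$.
\end{lemma}

\begin{proof}
The function $\Lambda(t)=\Lambda(f(t))$ is continuous, and $D^-\Lambda(t)\leq0$ when $\Lambda(t)=1$. Suppose that $t>0$ and $\Lambda(t)=\lambda=\lambda_2(x,\nu_0)>1$. Apply Lem.~\ref{lem:hessian} to $u=\langle\dot f(t),\nu_0\rangle$, with $\nu_0$ regarded as a constant vector, to obtain $E$ and $Y$.

Extend $\nu_0$ to a smooth unit normal near $(t,x)$. Let $c(\tau)$ be the $g_t$-geodesic with $c(0)=x$ and $c'(0)=Y$. Take the two fundamental forms of $f(t+\tau)$ at $c(\tau)$ and move them to $T_xM$ by $g_t$-parallel transport. By \eqref{eq:variation} they become
\[
g+\tau\,\p_tg+O(\tau^2)\qquad\text{and}\qquad A+\tau\big(\nabla^2u+\nabla_YA\big)+O(\tau^2)\,.
\]
By first order perturbation theory \cite[Ch.~II]{Kato}, the principal curvatures that tend to $\lambda$ as $\tau\to0$ have the form $\lambda+\tau\beta+o(\tau)$, where $\beta$ is an eigenvalue of the restriction to $E$ of the form
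\[
\nabla^2u+\nabla_YA-\lambda\,\p_tg\,.
\]
We bound the sum of the first two terms by \eqref{eq:hess}. We bound the third by \eqref{eq:variation} and by \eqref{eq:grad}, applied to the components of $\dot f$. This gives $|\beta|\leq C\lambda^{-4p}\dot S(t)$.

By continuity, the second principal curvature of $f(t+\tau)$ at $c(\tau)$ is among those that tend to $\lambda$. Thus, as $\tau\downarrow0$,
\[
\Lambda(t-\tau)\geq\Lambda(t)-C\tau\Lambda(t)^{-4p}\dot S(t)-o(\tau)\,.
\]
Hence $D^-(\Lambda^\alpha)\lesssim\dot S$, and it remains to integrate.
\end{proof}

The estimate for $\ell_r$ is the Poincar\'e inequality on a closed curve, as in \cite{BMM2014,Bruveris2015}, applied to a closed geodesic of $M$.

\begin{lemma}\label{lem:ell}
Let $T\in[0,1]$ and $r=\big(2\max_{t\leq T}\Lambda(f(t))\big)^{-1}$. Then $\ell_r(f(T))^{-\alpha}\lesssim S(T)$.
\end{lemma}

\begin{proof}
Write $\ell(t)=\ell_r(f(t))$ for $t\leq T$. If $t$ and $t'$ are close, Lem.~\ref{lem:stable} shows that a loop which is essential for $f(t)$ and has $g_{t'}$-length less than $r/4$ is essential for $f(t')$. If moreover $g_{t'}\leq(1+\varepsilon)^2g_t$, it follows that $\ell(t')\leq(1+\varepsilon)\ell(t)$. By symmetry $\ell$ is continuous.

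If $\ell(t)=r/4$, then $D^-(\ell^{-\alpha})(t)\leq0$. Otherwise let $\gamma$ be the closed geodesic from Lem.~\ref{lem:geodesic}, parametrized by arc length, and put $y=\dot f(t)\circ\gamma$. Since $\gamma$ is a geodesic, $y^{(j)}=\nabla^j\dot f(\gamma',\dots,\gamma')$. For $j\geq1$ this periodic function has mean zero, so $\|y^{(j)}\|_{L^\infty}\leq\ell(t)\|y^{(j+1)}\|_{L^\infty}$. Therefore
\[
\big|\p_t\len_{g_t}(\gamma)\big|=\Big|\int_0^{\ell(t)}\langle y',(f\circ\gamma)'\rangle\ud s\Big|\leq\ell(t)^{\alpha+1}\|\nabla^{\alpha+1}\dot f\|_{L^\infty}\leq\ell(t)^{\alpha+1}\dot S(t)\,.
\]
For small $\tau>0$ we have $\ell(t-\tau)\leq\len_{g_{t-\tau}}(\gamma)$, and so $D^-(\ell^{-\alpha})\leq\alpha\dot S$. Finally, $\ell(0)^{-\alpha}\lesssim1+r^{-\alpha}\lesssim S(T)$ by Lem.~\ref{lem:geodesic} and Lem.~\ref{lem:Lambda}.
\end{proof}

Proposition~\ref{prop:inequality} bounds the supremum of a tensor field in terms of the supremum of its second derivative. To start an iteration we need a rough Sobolev inequality whose constant is polynomial in $S$. We obtain it by modifying the evolution of $g_t$ by a Lie derivative, in the manner of DeTurck \cite{DeTurck}.

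\begin{lemma}\label{lem:rough}
For all $T\in[0,1]$ and all smooth tensor fields $W$ on $(M,g_T)$,
\[
\|W\|_{L^\infty}\lesssim S(T)^{m/2}\sum_{i=0}^k\|\nabla^iW\|_{L^2}\,.
\]
\end{lemma}

\begin{proof}
Fix $x_0\in M$ and let $\phi_t$ be the flow of the time-dependent vector field
\[
X_t=-\sum_{a=1}^{m+1}\big(f^a(t)-f^a(t,x_0)\big)\nabla\dot f^a(t)\,.
\]
It fixes $x_0$. By \eqref{eq:variation} the metrics $\tilde g_t=\phi_t^*g_t$ satisfy
\begin{equation}\label{eq:gauge}
\p_t\tilde g_t=\phi_t^*\big(\p_tg_t+\mathcal L_{X_t}g_t\big)=-2\phi_t^*\big\langle f(t)-f(t,x_0),\nabla^2\dot f(t)\big\rangle\,.
\end{equation}
Choose $\delta_0\leq\frac14$ such that the exponential maps of $g_0$ are $2$-bi-Lipschitz on balls of radius $\delta_0$. Let $B$ be the closed $g_0$-ball of radius $\delta=\delta_0/S(T)$ around $x_0$.

As long as $\tilde g_t\leq4g_0$ on $B$, we have $|f(t)\circ\phi_t-f(t,x_0)|\leq2\delta$ on $B$, because $f(t)\circ\phi_t$ is an isometric immersion of $\tilde g_t$. Then \eqref{eq:gauge} gives $|\p_t\log\tilde g_t(v,v)|\leq4\delta\dot S(t)$ for $v\neq0$. Since $4\delta S(T)\leq1$ and $e<4$, a continuity argument yields $e^{-1}g_0\leq\tilde g_t\leq e\,g_0$ on $B$ for all $t\leq T$.

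Thus the neighborhood $\phi_T(B)$ of $x_0$ in $(M,g_T)$ is bi-Lipschitz to a Euclidean ball of radius $\delta\leq1$, with a universal constant. The Sobolev inequality for functions and Kato's inequality $|d|W||\leq|\nabla W|$ give, on this neighborhood,
\[
\|W\|_{L^b}\lesssim\delta^{m/b-m/a}\big(\|W\|_{L^a}+\|\nabla W\|_{L^a}\big)\qquad\text{if }\frac1a-\frac1b=\frac1{2k}<\frac1m\,.
\]
Applying this $k$ times leads from $L^\infty$ to $L^2$ with the factor $\delta^{-m/2}$.
\end{proof}

On its own Lem.~\ref{lem:rough} leads to $\dot S\lesssim S^{m/2}\|\dot f\|_f$, which allows blow-up as soon as $m>2$. The preceding results reduce the exponent to one.

\begin{proposition}\label{prop:path}
There is a constant $C$, depending only on $f_0$ and $G$, such that at the endpoint of every smooth path $f$ starting at $f_0$ we have
\[
\|\nabla h\|_{L^\infty}\leq Ce^{CL(f)}\|h\|_{f(1)}\qquad\text{for all }h\in C^\infty(M,\R^{m+1})\,.
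\]
\end{proposition}

\begin{proof}
Fix $t\in[0,1]$, write $S=S(t)$, and let $h$ be smooth with $\|h\|_{f(t)}=1$. Put $b_j=\|\nabla^jh\|_{L^\infty}$, computed with $g_t$. By \eqref{eq:int1} we have $\|\nabla^jh\|_{L^2}\lesssim1$ for $j\leq n$. By Lem.~\ref{lem:ell} and $\alpha\geq m/2$, there is $r$ with $r\Lambda(f(t))\leq\frac12$ and $\ell_r(f(t))^{-m/2}\lesssim S$. Hence Prop.~\ref{prop:inequality} and Lem.~\ref{lem:rough} give
\[
b_j\lesssim S+b_{j+2}^{\theta}\quad(j\leq n)\,,\qquad b_j\lesssim S^{m/2}\quad(j\leq n-k)\,.
\]
Let $j\leq4p+6$. By \eqref{eq:n0} we have $j+2q\leq n-k$ and $\theta^qm/2\leq1$. We use the first inequality $q$ times and then the second. Since $S\geq1$,
\[
b_j\lesssim S+b_{j+2q}^{\theta^q}\lesssim S+S^{\theta^qm/2}\lesssim S\,.
\]
By homogeneity, $\|\nabla^jh\|_{L^\infty}\lesssim S(t)\|h\|_{f(t)}$ for all smooth $h$ and all $j\leq4p+6$. Taking $h=\dot f(t)$ gives $\dot S\lesssim S\|\dot f\|_f$, and so $S(1)\leq e^{CL(f)}$. The case $t=1$, $j=1$ is the statement.
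\end{proof}

\subsection{Estimates on Metric Balls}

We can now prove the counterpart for hypersurfaces of the main estimate of \cite{Bruveris2015}.

\begin{proposition}\label{prop:uniform}
Let $n\geq n_0(m)$ and let $B$ be a metric ball in $\I^n$. There is a constant $C$ such that
\[
C^{-1}\bar g\leq g\leq C\bar g\qquad\text{and}\qquad C^{-1}\|h\|_{H^n}\leq\|h\|_f\leq C\|h\|_{H^n}
\]
for all $f\in B$ and $h\in H^n(M,\R^{m+1})$.
\end{proposition}

\begin{proof}
In this proof constants depend on the ball. After enlarging $B$ we can assume that its center $f_0$ is smooth. By Sect.~\ref{ss:metrics}, every smooth $f\in B$ is the endpoint of a smooth path from $f_0$ that is shorter than the radius. So Prop.~\ref{prop:path} gives $\|\nabla h\|_{L^\infty}\lesssim\|h\|_f$ for smooth $f\in B$ and smooth $h$. With $N=2(n-1)$, inequality \eqref{eq:int2} for $W=\nabla h$ then yields
\begin{equation}\label{eq:scale}
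\|\nabla^{j+1}h\|_{L^{N/j}}\lesssim\|h\|_f\,,\qquad0\leq j\leq n-1\,.
\end{equation}
Since $N>m$, the space $H^{n-1-j}$ embeds in $L^{N/j}$. Both sides of \eqref{eq:scale} are therefore continuous on $\I^n\times H^n$, and by density \eqref{eq:scale} holds for all $f\in B$ and $h\in H^n$.

Along a path in $B$ we have $|\p_t\log g(v,v)|\leq2\|\nabla\dot f\|_{L^\infty}\lesssim\|\dot f\|_f$ by \eqref{eq:variation}. Integration from the center gives the first assertion. In particular the $L^r$-norms of $g$ and $\bar g$ are uniformly equivalent on $B$, and from now on we use the latter. Moreover $\p f$ takes values in a fixed compact set of injective maps, so all coefficients $\Phi(\p f)$ are bounded on $B$.

We show by induction on $j=1,\dots,n-1$ that on every metric ball
\begin{equation}\label{eq:induction}
\|\p^{j+1}f\|_{L^{N/j}}\lesssim1\,,\qquad\|\p^{j+1}h\|_{L^{N/j}}\lesssim\|h\|_f\,.
\end{equation}
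If this is known for smaller indices, H\"older's inequality gives
\[
\|\cP_w\|_{L^{N/w}}\lesssim1\quad(w<j)\,,\qquad\|\cP_j\|_{L^{N/j}}\lesssim1+\|\p^{j+1}f\|_{L^{N/j}}\,.
\]
Together with \eqref{eq:partial} and \eqref{eq:scale} we obtain
\[
\|\p^{j+1}h\|_{L^{N/j}}\lesssim\big(1+\|\p^{j+1}f\|_{L^{N/j}}\big)\|h\|_f\,.
\]
Lemma~\ref{lem:gronwall}, applied to the linear map $f\mapsto\p^{j+1}f\in L^{N/j}$, now gives \eqref{eq:induction}.

As $N/j\geq2$, it follows that $\|h\|_{H^n}\lesssim\|h\|_f$. The opposite inequality follows from \eqref{eq:nabla}, the first bound in \eqref{eq:induction}, H\"older's inequality and the embeddings $H^{n-1-j}\subset L^{N/j}$.
\end{proof}

\section{Metric and Geodesic Completeness}\label{sec:complete}

\subsection{Space of Sobolev Immersions}

By Prop.~\ref{prop:uniform}, $G$ induces the $H^n$-topology on each tangent space, so it is a smooth, strong Riemannian metric on $\I^n$.

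\begin{theorem}\label{thm:complete}
Let $m\geq2$ and let $G$ be a metric \eqref{eq:metric} of order $n\geq n_0(m)$. Then $\I^n(M,\R^{m+1})$ is metrically and geodesically complete.
\end{theorem}

\begin{proof}
By Prop.~\ref{prop:uniform} and Lem.~\ref{lem:gronwall}, the inclusion $(\I^n,\dist)\to H^n$ is Lipschitz continuous on metric balls. A Cauchy sequence $(f^i)$ for $\dist$ eventually lies in one ball, and hence converges in $H^n$ to some $f$. The bound $g\geq C^{-1}\bar g$ passes to the limit, so $f\in\I^n$. By Sect.~\ref{ss:metrics}, $\dist(f^i,f)\to0$. Finally, a metrically complete strong Riemannian manifold is geodesically complete \cite[Ch.~VIII, Prop.~6.5]{Lang}.
\end{proof}

\subsection{Space of Smooth Immersions}

The next theorem contains Mumford's conjecture for hypersurfaces. The regularity argument in its proof is that of Ebin and Marsden \cite{EM}; see also \cite{Bruveris2017}.

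\begin{theorem}\label{thm:smooth}
Let $m\geq2$ and let $G$ be a metric \eqref{eq:metric} of order $n\geq n_0(m)$. Then $(\Imm(M,\R^{m+1}),G)$ is geodesically complete and its metric completion is $\I^n(M,\R^{m+1})$. The same holds for $(\I^l,G)$ for every integer $l\geq n$.
\end{theorem}

\begin{proof}
For $z\in T\I^n$ let $t\mapsto\Gamma(z,t)$ be the geodesic with initial data $z$. By Thm.~\ref{thm:complete}, $\Gamma$ is defined and smooth on all of $T\I^n\times\R$. The invariance of $G$ gives $\Gamma(z\circ\phi,t)=\Gamma(z,t)\circ\phi$ for smooth diffeomorphisms $\phi$.

Suppose that $\Gamma:T\I^l\times\R\to H^l$ is smooth, and let $z\in T\I^{l+1}$. If $\phi_s$ is the flow of a smooth vector field $X$, then $s\mapsto z\circ\phi_s$ is a $C^1$-curve in $H^l$. Differentiating at $s=0$ we get
\[
X\big(\Gamma(z,t)\big)=D_z\Gamma(z,t)(Xz)\,.
\]
The right hand side is a smooth map $T\I^{l+1}\times\R\to H^l$. Using finitely many vector fields that span $TM$, we conclude that $\Gamma:T\I^{l+1}\times\R\to H^{l+1}$ is smooth. By induction, geodesics keep the regularity of their initial data for all time.

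By the approximation of paths in Sect.~\ref{ss:metrics}, the geodesic distance of $\Imm$ is the restriction of $\dist$; the same approximation applies to $\I^l$. These spaces are dense in the complete space $\I^n$, which is therefore their completion.
\end{proof}

\section{Existence of Minimizing Geodesics}\label{sec:minimizers}

As in \cite{Bruveris2015}, we minimize the distance to a set, since this is what is needed for shape space. We abbreviate $H^1([0,1],H^n)$ by $H^1_tH^n$, and similarly for other spaces.

\begin{theorem}\label{thm:minimizers}
Let $n\geq n_0(m)$ and $f_0\in\I^n$. Let $\mathcal A\subset\I^n$ be relatively closed for the $C^1$-topology and meet the component of $f_0$. Then there is a geodesic from $f_0$ to a point of $\mathcal A$ with length $\dist(f_0,\mathcal A)$. In particular, property {\rm(C)} holds in each component of $\I^n$.
\end{theorem}

\begin{proof}
Let $d=\dist(f_0,\mathcal A)$ and choose paths $f^i$ from $f_0$ to $\mathcal A$ whose energies
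\[
\mathcal E(f^i)=\int_0^1\|\dot f^i\|_{f^i}^2\ud t
\]
tend to $d^2$. They lie in one metric ball, so by Prop.~\ref{prop:uniform} they are bounded in $H^1_tH^n$. A subsequence converges to some $f$ weakly in $H^1_tH^n$ and, by the theorems of Rellich and Arzel\`a--Ascoli, strongly in $C_tH^{n-1}\subset C_tC^1$. The lower bound on the induced metrics passes to the limit. Thus $f$ is a path in $\I^n$ with $f(0)=f_0$ and $f(1)\in\mathcal A$.

Let $j\leq n$. By \eqref{eq:weakcont} the operators $\nabla^j_{f^i(t)}$ converge to $\nabla^j_{f(t)}$ in $L(H^{n-1},H^{-1})$, uniformly in $t$. Hence $\nabla^j_{f^i}\dot f^i\rightharpoonup\nabla^j_f\dot f$ weakly in $L^2_tH^{-1}$. This sequence is bounded in $L^2_tL^2$, so it converges weakly there as well. The induced metrics and volume densities converge uniformly on $[0,1]\times M$. Weak lower semicontinuity of the $L^2$-norm now gives
\[
\mathcal E(f)\leq\liminf_{i\to\infty}\mathcal E(f^i)=d^2\,.
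\]
So $f$ minimizes the energy among $H^1$-paths with its endpoints. For a smooth, strong metric such a path is a minimizing geodesic \cite[Lem.~2.4.3]{Klingenberg}.
\end{proof}

\section{Shape Space}\label{sec:shape}

\subsection{Quotient Spaces}

The $H^n$-diffeomorphisms of $M$ form a topological group $\mathcal D^n(M)$, in which the smooth diffeomorphisms are dense. It acts continuously on $H^n$ by bounded linear maps \cite{EM,IKT}. By density it acts on $\I^n$ by isometries of $G$. On the shape space $\mathcal B^n=\I^n/\mathcal D^n(M)$ we put
\[
\dist_{\mathcal B}([f_0],[f_1])=\inf_{\phi\in\mathcal D^n(M)}\dist(f_0,f_1\circ\phi)\,.
\]

\begin{lemma}\label{lem:orbits}
The orbits of $\mathcal D^n(M)$ are relatively closed in $\I^n$ for the $C^1$-topology.
\end{lemma}

\begin{proof}
Let $f\circ\phi_i\to\tilde f$ in $C^1$, with $f,\tilde f\in\I^n$. The induced metrics converge uniformly, so the maps $\phi_i$ and $\phi_i^{-1}$ are uniformly Lipschitz. A subsequence converges uniformly to a bi-Lipschitz homeomorphism $\phi$ with $\tilde f=f\circ\phi$. Given $x\in M$, choose a linear map $\pi:\R^{m+1}\to\R^m$ such that $\pi\circ f$ is a diffeomorphism near $\phi(x)$. Near $x$ we have $\phi=(\pi\circ f)^{-1}\circ\pi\circ\tilde f$. Hence $\phi$ is $C^1$, and being bi-Lipschitz it is a $C^1$-diffeomorphism. Inverses and compositions of local $H^n$-diffeomorphisms are of class $H^n$ \cite{IKT}, so $\phi\in\mathcal D^n(M)$.
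\end{proof}

\subsection{Completeness}

The results on $\I^n$ now descend to the quotient.

\begin{theorem}
Let $m\geq2$ and let $G$ be a metric \eqref{eq:metric} of order $n\geq n_0(m)$. Then $(\mathcal B^n,\dist_{\mathcal B})$ is a complete length space. If two shapes are at finite distance, then the infimum defining their distance is attained, and they are joined by a minimizing geodesic in the sense of metric spaces.
\end{theorem}

\begin{proof}
Symmetry and the triangle inequality hold because the action is isometric. By Lem.~\ref{lem:orbits} we can apply Thm.~\ref{thm:minimizers} with $\mathcal A$ the orbit of $f_1$. So a finite distance $d=\dist_{\mathcal B}([f_0],[f_1])$ is the length of a geodesic $f(t)$ from $f_0$ to this orbit. In particular $d=0$ implies $[f_0]=[f_1]$. We have $\dist_{\mathcal B}([f(s)],[f(t)])\leq d|t-s|$, and the triangle inequality forces equality.

Given a Cauchy sequence in $\mathcal B^n$, pass to a subsequence whose consecutive distances are summable. Choose representatives successively so that these distances are attained. They converge in $\I^n$ by Thm.~\ref{thm:complete}, and so the original sequence converges in $\mathcal B^n$.
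\end{proof}

The space $\I^n$ is defined as soon as $n>m/2+1$. Our proof needs more derivatives, for the pointwise estimates of Lem.~\ref{lem:hessian} and for the iteration in Prop.~\ref{prop:path}.

\begin{openquestion*}
What is the smallest order from which on the metrics \eqref{eq:metric} are complete on hypersurfaces of dimension $m$? Does it grow linearly in $m$?
\end{openquestion*}

\end{document}
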